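\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{On diffeomorphism covariant representations of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension at least two a gauge group with compact semisimple structure group has no nontrivial irreducible, or factorial, projective unitary representation whose class is preserved by diffeomorphisms. Neither an energy condition nor an invariant vector is assumed. The proof renormalizes the divergent square of the currents and shows that the outcome is central. The same method excludes covariant irreducible representations of the canonical commutation relations for scalar and gauge fields.
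\end{abstract}
\maketitle

\section{Introduction}

The positive energy representations of a loop group do not depend on the parametrization of the circle. An orientation preserving diffeomorphism carries an irreducible one into an equivalent one, and the Sugawara construction expresses the intertwiners through the currents \cite{segal}, \cite{gw}, \cite{ps}. Much of the role of loop groups in conformal field theory rests on this fact.

It is natural to ask whether such representations exist when the circle is replaced by a manifold $M$ of dimension $d\ge2$. Does the group of smooth maps from $M$ to a compact semisimple group have a nontrivial irreducible projective unitary representation which diffeomorphisms change only by an equivalence? The known constructions do not provide one. Evaluation at points or on loops singles out a submanifold. The energy representation \cite{ism}, \cite{ggv}, \cite{aht}, \cite{wallach} depends on a metric. The vertex and Fock modules of \cite{rm}, \cite{larsson} carry an action of vector fields, but they are constructed algebraically, and the center of the extended current algebra does not act on them by scalars.

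The question belongs to the classification problem for unitary representations of gauge groups, which is described as wide open in \cite{jn3}. The strongest results on it known to us are the localization theorems of Janssens and Neeb. A norm continuous irreducible representation is supported on a discrete set \cite{jn1}. A smooth representation which has positive energy for a flow without fixed points is supported on a curve \cite{jn3}. Under either hypothesis the answer is therefore negative. For the diffeomorphism group itself there is a triviality theorem of Janssens and Niestijl, again under an energy condition \cite{jni}.

In this paper we show that the answer is negative with no such hypothesis. We treat all strongly continuous factor representations, of any type, of all central Lie group extensions, for any principal bundle. More generally, in a nontrivial covariant representation the diffeomorphisms must move the center of the von Neumann algebra of the gauge group, and on the nontrivial part they preserve no normal state of this center (Theorem 4.1). In particular, there is no unitary Sugawara construction for $d\ge2$. We do not treat noncompact structure groups, operator valued Schwinger terms, or covariance under volume preserving diffeomorphisms alone.

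Our argument has a parallel in the work of Frenkel and Zeitlin on $\widehat{sl(2,\R)}$ \cite{fz}. They regularize the currents, compute correlators by Gaussian integration of exponentials, and observe that the divergent terms take no part in the commutation relations. This lets them replace those terms by free parameters, which label their modules. A similar phenomenon occurs in our setting. In a given unitary representation the regularized square of the currents may diverge, but gauge transformations do not affect its leading part. Ratios of such squares over disjoint regions thus become central, and in an irreducible representation they are numerical invariants. We then show that for $d\ge2$ no values of these invariants are compatible with all diffeomorphisms. The analytic estimates use the Gaussian formula for the exponentials $e^{\pm ix}$, which also appears in \cite[Proposition 3.4]{fz}. Here these exponentials describe the adjoint action of an abelian current.

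The method also applies to the canonical commutation relations (Theorem 4.2). Earlier negative results concern Fock space \cite{tv} or invariant states with distributional correlators \cite{ashtekar}. The uniqueness theorems \cite{lost}, \cite{fl}, which deal with a different algebra, also assume an invariant vector. We need neither a Fock structure nor such a vector.

In Section 2 we define covariance and remove the central extension. Section 3 introduces the regularized squares and estimates them by Gaussian integration. Section 4 contains the renormalization and the main theorems.

\section{Gauge groups and their currents}

\noindent{\bf 2.1. Covariant representations.}
Let $K$ be a compact Lie group with semisimple Lie algebra $\fk$. Let $e_1,\dots,e_r$ be an orthonormal basis of $\fk$ for the negative of the Killing form. Given a principal $K$-bundle over a $d$-dimensional manifold $M$, we denote by $\cG$ the identity component of its group of smooth compactly supported gauge transformations.

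By a {\it representation} we mean a strongly continuous unitary representation $(\pi,\cH)$ of a central Lie group extension of $\cG$ by $\T$, with $\pi(z)=z$ for $z\in\T$. Every smooth projective unitary representation is of this form \cite[Theorem 4.3]{jn2}. For $h\in\cG$ the operator $\pi(h)$ is defined up to a phase, and $\pi$ is {\it trivial} if all these operators are scalars. We denote by $\cN$ the von Neumann algebra they generate, and by $\cZ$ its center.

Fix a chart $O\cong\R^d$ with a trivialization of the bundle. The identity component $\cD$ of the group of compactly supported diffeomorphisms of $\R^d$ then acts on $\cG$. We call $\pi$ {\it covariant over $O$} if for each $\varphi\in\cD$ there is an automorphism $\alpha_\varphi$ of $\cN$ with
\begin{equation}
\alpha_\varphi(\pi(h))\in\T\,\pi(h\circ\varphi^{-1}),\qquad h\in\cG .
\end{equation}
We call $\pi$ {\it covariant} if this holds over every chart. For irreducible $\pi$ the condition says that $\varphi$ preserves the equivalence class of $\pi$. No continuity in $\varphi$ is required.

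These notions do not depend on how $\cN$ is represented. We therefore take $\cN$ in standard form \cite{haagerup}. Then every automorphism is implemented by a unitary operator, and every normal state is a vector state.

From now on $d\ge2$. Up to the end of Section 4.3, $\pi$ is covariant over $O$.

\head{2.2. Removal of the central extension.}
Let $\Gamma$ be the universal cover of the identity component of $C_c^\infty(\R^d,K)$.

\head{Proposition 2.1.} {\it The projective action of $\Gamma$ given by $\pi$ has a unique lift to a continuous unitary representation $\pi_O$. The operators $U(\xi)=\pi_O(\exp\xi)$, $\xi\in C_c^\infty(\R^d,\fk)$, satisfy}
\begin{equation}\label{cov}
\pi(h)U(\xi)\pi(h)^{-1}=U(\Ad_h\xi),\qquad \alpha_\varphi(U(\xi))=U(\xi\circ\varphi^{-1}).
\end{equation}

\head{Proof.} By \cite[Proposition 1.1]{jw}, the Lie algebra cocycle of the extension is cohomologous over $O$ to
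$$c(\xi,\eta)=\sum_s\lambda_s\big(\kappa_s(\xi,d\eta)\big).$$
Here $\kappa_s$ are the Killing forms of the simple ideals, and $\lambda_s$ are continuous functionals on $\Omega^1_c(\R^d)$ vanishing on $dC_c^\infty(\R^d)$.

If $[\xi,\eta]=0$, the group commutator of $\pi(\exp t\xi)$ and $\pi(\exp\eta)$ is the scalar $e^{itc(\xi,\eta)}$. It is independent of phases and is fixed by $\alpha_\varphi$. Taking $\xi=fa$ and $\eta=f'a$ with $a$ in one simple ideal, we find that $\lambda_s(f\,df')$ is $\cD$-invariant. The forms $f\,df'$ span $\Omega^1_c$, so $\lambda_s$ is invariant. By Cartan's formula, $\lambda_s(i_v d\sigma)=0$ for compactly supported vector fields $v$ and $1$-forms $\sigma$. Choose $v=f\partial_j$ and $d\sigma=dx_j\wedge dx_l$ near $\supp f$, with $j\ne l$. This gives $\lambda_s(f\,dx_l)=0$, hence $c=0$.

A central extension of a simply connected Lie group splits if its Lie algebra cocycle is trivial \cite[Section 7]{neeb}. Thus $\pi_O$ exists. Two lifts differ by a continuous character of $\Gamma$, which is trivial because the Lie algebra is perfect. Uniqueness implies \eqref{cov}. \done

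\head{2.3. Currents.}
Define the skew-adjoint operators $J(\xi)$ by $U(t\xi)=e^{tJ(\xi)}$. We do not assume a common smooth domain, so we record the following standard fact.

\head{Proposition 2.2.} {\it If $v$ is in the domains of $J(\xi)$ and $J(\eta)$, then it is in the domain of $J(\xi+\eta)$, and $J(\xi+\eta)v=J(\xi)v+J(\eta)v$.}

\head{Proof.} Put $W_n=U(\xi/n)U(\eta/n)$ and $v'=J(\xi)v+J(\eta)v$. Then $n(W_nv-v)\to v'$. By the Trotter formula in $\Gamma$, $W_n^{[ns]}\to U(s(\xi+\eta))$ strongly. Passing to the limit in $W_n^{[nt]}v-v=\sum_{j<[nt]}W_n^j(W_nv-v)$ gives
$U(t(\xi+\eta))v-v=\int_0^tU(s(\xi+\eta))v'\,ds$. \done

For fixed $a$, the operators $U(fe_a)$ represent the abelian group $C_c^\infty(\R^d)$. By the Minlos theorem \cite{gv} we may write $U(fe_a)=e^{i\Phi_a(f)}$, where $\Phi_a$ is a random distribution with respect to a projection valued measure.

\section{Regularized squares of the currents}

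\noindent{\bf 3.1. Weighted norms.}
For a compactly supported distribution $u$ with values in a Hilbert space, and an even function $w\ge0$, put
$$\|u\|_w^2=\int_{\R^d} w(k)\,\|\hat u(k)\|^2\,dk,\qquad \hat u(k)=u(e^{-ikx}).$$
A positive weight $w$ is {\it $(\eps,\gamma)$-tempered} if $w(k)\le(1+\eps|k-p|)^\gamma w(p)$ for all $k,p$. We always take $0<\eps\le1$.

\head{Proposition 3.1.} {\it Let $b_1,\dots,b_n$ be smooth compactly supported scalar or matrix functions. For every $(\eps,\gamma)$-tempered weight,
$$\sum_j\|b_ju\|_w^2\le\Big(\sup_x\sum_j\|b_j(x)\|^2+C\eps\Big)\|u\|_w^2,$$
where $C$ depends only on $\gamma$ and on finitely many Schwartz seminorms of the $b_j$.}

\head{Proof.} Let $\Lambda$ be the Fourier multiplier $w^{1/2}$, and let $b$ be the column $(b_j)$. In Fourier variables $\Lambda b\Lambda^{-1}-b$ has the kernel
$$(2\pi)^{-d}\,\hat b(k-p)\big((w(k)/w(p))^{1/2}-1\big).$$
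The last factor is at most $C\eps(1+|k-p|)^{\gamma/2+1}$ in absolute value. By Young's inequality the operator has norm $O(\eps)$ on $L^2$. \done

Fix $\beta>d/2$ and put $m_0(k)=(1+|k|^2)^{-\beta}$. We call {\it admissible} the weights $m(k)=c\,m_0(Ak)$ with $c>0$ and $A$ invertible. Any two of them are comparable. The rescaled weight $m^\eps(k)=\eps^dm(\eps k)$ is $(\eps,\gamma)$-tempered with $\gamma$ independent of $\eps$.

In the integral defining $(m_0*m_0)(k)$, one of the two arguments has length at least $|k|/2$. Since $m_0$ is integrable, $m_0*m_0\le Cm_0$. Hence for admissible $m,\tilde m$,
\begin{equation}\label{conv}
m^\eps*\tilde m^\eps\le C\,m^\eps .
\end{equation}
Here and below, constants $C$ do not depend on $\eps$.

\head{3.2. The regularized square.}
Let $\psi\in C_c^\infty(\R^d)$ be real. Suppose that $v$ is in the domain of $J(\psi\xi)$ for all smooth $\xi$, and that $J(\psi\xi)v$ is continuous in $\xi$. Then $\psi Jv$ denotes the $\cH\otimes\fk$-valued distribution $f\mapsto\sum_aJ(\psi fe_a)v\otimes e_a$, and we set
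\begin{equation}
q^\eps_{\psi,m}(v)=\|\psi Jv\|^2_{m^\eps}.
\end{equation}
For all other $v$ we set $q^\eps_{\psi,m}(v)=\infty$. Formally this is the expectation of $-\sum_aJ_a(x)J_a(y)$, integrated with the points $x,y$ split at distance about $\eps$. Let $\cN_\psi$ be the von Neumann algebra generated by the operators $U(\psi\xi)$. These algebras commute for cutoffs with disjoint supports.

\head{Proposition 3.2.} {\it i) The form $q^\eps_{\psi,m}$ is lower semicontinuous, and
\begin{equation}\label{spec}
q^\eps_{\psi,m}(v)=\sum_a\big\langle v,\|\psi\Phi_a\|^2_{m^\eps}\,v\big\rangle .
\end{equation}
If it is densely defined, it is the form of a self-adjoint operator $X^\eps_{\psi,m}\ge0$ affiliated with $\cN_\psi$.

ii) For $h\in\cG$ we have $q^\eps_{\psi,m}(\pi(h)v)\le(1+C\eps)\,q^\eps_{\psi,m}(v)$.

iii) If $\sum_j\psi_j^2\le1$ and $\psi=1$ on the supports of $\psi_1,\dots,\psi_n$, then $\sum_jq^\eps_{\psi_j,m}\le(1+C\eps)\,q^\eps_{\psi,m}$.

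iv) If $\varphi\in\cD$ agrees on $\supp\psi$ with $T(x)=Ax+b$, $\det A>0$, then $\alpha_\varphi$ carries the form of the pair $(\psi,m)$ to the form of the pair}
\begin{equation}\label{aff}
T(\psi,m)=\big(\psi\circ T^{-1},\ \det A\cdot m(A^{t}\,\cdot)\big).
\end{equation}

\head{Proof.} i) If the left side of \eqref{spec} is finite, the equality is Tonelli's theorem. Suppose the right side is finite. By the Cauchy--Schwarz inequality, $|\Phi_a(\psi f)|\le p(f)\|\psi\Phi_a\|_{m^\eps}$ for a continuous seminorm $p$ on $C^\infty(\R^d)$. So $J(\psi fe_a)v$ exists and is continuous in $f$. By Proposition 2.2 the distribution $\psi Jv$ is defined, and Tonelli's theorem applies again. Each summand in \eqref{spec} is lower semicontinuous and is invariant under the unitaries commuting with $\cN_\psi$. This proves i).

By \eqref{cov}, $\psi J\pi(h)v=\pi(h)\Ad_h(\psi Jv)$, and $\Ad_h$ is pointwise orthogonal. Proposition 3.1, applied to $\Ad_h$ times a cutoff, gives ii). The same proposition gives iii), since $\psi_jJv=\psi_j\cdot\psi Jv$. Part iv) follows from \eqref{cov} and the substitution $k=A^tp$. \done

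\head{3.3. Gaussian integration.}
A smooth centered stationary real random field $\theta$ has {\it spectral density} $\mu$ if its covariance is $c(x-y)=\int\mu(k)e^{ik(x-y)}dk$. In that case
\begin{equation}\label{var}
\E\|u(\theta)\|^2=\|u\|_\mu^2 .
\end{equation}
If $\theta$ is Gaussian, then for real $s,t$,
\begin{equation}\label{wick}
\E\,e^{is\theta(x)}e^{-it\theta(y)}=e^{-(s^2+t^2)c(0)/2}\,e^{st\,c(x-y)} .
\end{equation}

Fix $\psi,m,\eps$. For $0<\tau\le1$ let $\theta$ be the Gaussian field with spectral density $\mu_\tau=2\tau\,m^\eps\,1_{\{|k|\le1/\tau\}}$. Its samples are smooth. Put
$$P_{a,\tau}=\E\,U(\psi\theta e_a)=\exp\big(-\tfrac12\|\psi\Phi_a\|^2_{\mu_\tau}\big),\qquad X_\tau=\tau^{-1}\sum_a(1-P_{a,\tau}).$$
By \eqref{spec}, the forms of the bounded operators $X_\tau$ increase to $q^\eps_{\psi,m}$ as $\tau\downarrow0$. Expanding the exponential gives
\begin{equation}\label{walk}
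e^{-tX_\tau}=\E\,U(\xi_1)\cdots U(\xi_n).
\end{equation}
Here $n$ is a Poisson variable of mean $rt/\tau$, and the $\xi_j$ are independent copies of $\psi\theta e_a$ with $a$ uniformly distributed.

We first use \eqref{walk} to find vectors on which the form is finite, in the spirit of the classical heat kernel construction of smooth vectors.

\head{Proposition 3.3.} {\it For every $\psi$ and every unit vector $v$ there are $\beta>d/2$ and $v'$ with $\|v-v'\|\le3/4$ and $q^1_{\psi,m_0}(v')<\infty$.}

\head{Proof.} For an integer $s>d/2$, give $H^s(\R^d,\operatorname{End}\fk)$ a submultiplicative Hilbert norm $|\cdot|_s$. By continuity we can choose $s$ and a small $\rho>0$ such that $\|U(\zeta)v-v\|\le1/2$ whenever $\supp\zeta\subset\supp\psi$ and $|\ad\zeta|_s\le8\rho$. Take $\beta>s+d/2$, $m=m_0$ and $\eps=1$. Then $\E|\ad\xi_j|_s^2\le C\tau$.

Let $\xi_j'=\xi_j$ if $|\ad\xi_j|_s\le\rho$, and $\xi'_j=0$ otherwise. The law of $\xi_j'$ is symmetric, so $\Delta_j=e^{\ad\xi_j'}-1$ satisfies $|\E\Delta_j|_s\le C\tau$ and $\E|\Delta_j|_s^2\le C\tau$. Put
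$$y_j=e^{\ad\xi_1'}\cdots e^{\ad\xi_j'}-1=y_{j-1}+(1+y_{j-1})\Delta_j .$$
As long as $|y_{j-1}|_s\le\rho$, the conditional expectation of $|y_j|_s^2$ is at most $|y_{j-1}|_s^2+C\tau$. Stop when $|y_j|_s$ first exceeds $\rho$, apply Chebyshev's inequality and average over $n$. Outside an event of probability $Ct/\rho^2$, we get $\xi_j=\xi_j'$ and $|y_j|_s\le\rho$ for all $j\le n$.

In that case, the adjoint image of the path which traverses the factors of $\exp\xi_1\cdots\exp\xi_n$ one after another stays within $4\rho$ of $1$. Its pointwise logarithm is therefore defined and continuous. By uniqueness of path lifting, the product equals $\exp\zeta$ in $\Gamma$ with $|\ad\zeta|_s\le8\rho$. So for a small $t>0$, independent of $\tau$, the vectors $v_\tau=e^{-tX_\tau}v$ satisfy $\|v_\tau-v\|\le3/4$.

For $\tau\le\sigma$ we have $\langle v_\tau,X_\sigma v_\tau\rangle\le\langle v_\tau,X_\tau v_\tau\rangle\le1/t$. A weak cluster point $v'$ of $v_\tau$ as $\tau\to0$ thus satisfies $\langle v',X_\sigma v'\rangle\le1/t$ for all $\sigma$. Hence $q^1_{\psi,m_0}(v')\le1/t$. \done

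In the rest of this section we assume that the forms are densely defined. Squares with the same cutoff and different weights need not commute. The next estimate substitutes for commutativity.

\head{Proposition 3.4.} {\it Let $m,\tilde m$ be admissible, $X=X^\eps_{\psi,m}$ and $\tilde q=q^\eps_{\psi,\tilde m}$. Then $\tilde q(e^{-tX}v)\le e^{Ct}\tilde q(v)$ for all $t\ge0$ and all $v$.}

\head{Proof.} We may assume $\tilde q(v)<\infty$. Put $w=\tilde m^\eps$. As in Proposition 3.2,
$$\tilde q\big(U(\psi\theta e_a)v\big)=\|e^{\psi\theta\ad e_a}\,\psi Jv\|_w^2 .$$
The complexification of $\fk$ is an orthogonal sum of eigenspaces of $\ad e_a$, with eigenvalues $i\lambda$. The corresponding component $u$ of $\psi Jv$ is multiplied by $e^{i\lambda\psi\theta}$. Apply \eqref{wick} and expand its last factor. The series converges in $C^\infty$, and all the resulting terms are nonnegative. We obtain
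$$\E\|e^{i\lambda\psi\theta}u\|_w^2=\sum_{n\ge0}\frac{\lambda^{2n}}{n!}\,\big\|\psi^ne^{-\lambda^2c(0)\psi^2/2}u\big\|^2_{w*\mu_\tau^{*n}} .$$
Here $c(0)\le C\tau$, and $w*\mu_\tau^{*n}\le(C\tau)^nw$ by \eqref{conv}. By Proposition 3.1, multiplication by $\psi$ is bounded for $\|\cdot\|_w$, uniformly in $\eps$. The sum is therefore at most $e^{C\tau}\|u\|_w^2$.

Since $\tilde q$ is convex and lower semicontinuous, Jensen's inequality and \eqref{walk} give
$$\tilde q(e^{-tX_\tau}v)\le\exp\big(rt(e^{C\tau}-1)/\tau\big)\,\tilde q(v).$$
An increasing family of closed forms with densely defined supremum converges to it in the strong resolvent sense \cite{simon}. So $e^{-tX_\tau}v\to e^{-tX}v$, and lower semicontinuity finishes the proof. \done

\head{3.4. Subadditivity.}
For commuting operators the next inequality would follow from subadditivity of $x/(x+b)$. The first half of its proof is a version of the quantum union bound \cite{gao}.

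\head{Proposition 3.5.} {\it Let $m\le m_1+\dots+m_N$, with $m$ and all $m_i$ admissible. Put $X=X^\eps_{\psi,m}$ and $X_i=X^\eps_{\psi,m_i}$. There is $L$, independent of $\eps$, such that for $b\ge L$}
$$\frac{X}{X+b}\le8\sum_{i=1}^N\frac{X_i}{X_i+b}.$$

\head{Proof.} Denote the forms by $q$ and $q_i$. Let $t=1/b$ and $P_i=e^{-tX_i}$. For a unit vector $v$ put
$$v_0=v,\quad v_i=P_iv_{i-1},\quad \delta=\sum_i\langle v,(1-P_i)v\rangle,\quad D=1-\|v_N\|^2 .$$
Since $1-P_i\le1-P_i^2$, we have $\sum_i\langle v_{i-1},(1-P_i)v_{i-1}\rangle\le D$. By the Cauchy--Schwarz inequality,
$$\|v-v_N\|^2+D=2\operatorname{Re}\sum_i\langle v,(1-P_i)v_{i-1}\rangle\le2\sqrt{\delta D}.$$
Hence $D\le4\delta$, and so $\|v-v_N\|^2+D\le4\delta$.

From $2xe^{-2x}\le1-e^{-2x}$ we get $2t\,q_i(v_i)\le\|v_{i-1}\|^2-\|v_i\|^2$. For large $L$, Proposition 3.4 gives $q_i(v_N)\le e^{CNt}q_i(v_i)\le2q_i(v_i)$. Summing over $i$ yields $t\,q(v_N)\le D$. Therefore
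$$\Big\langle v,\frac{X}{X+b}\,v\Big\rangle=\min_{v'}\big(\|v-v'\|^2+t\,q(v')\big)\le4\delta .$$
It remains to use $1-e^{-x}\le2x/(1+x)$. \done

\section{Renormalization and the absence of covariant representations}

\noindent{\bf 4.1. Ratios of squares are central.}
In Sections 4.1 and 4.2 we assume that $\cZ$ has a normal state $\omega$ invariant under all $\alpha_\varphi$. Its support is invariant. After restricting to the support, we may assume that $\omega$ is faithful on $\cZ$.

Fix a smooth radial function $0\le\chi\le1$, supported in the open unit ball and equal to $1$ for $|x|\le1/2$. All affine maps below preserve orientation. We use the disc theorem \cite[Chapter 8, \S3]{hirsch}: for $d\ge2$, the group $\cD$ acts transitively on $n$-tuples of disjoint orientation preserving embeddings of the closed unit ball in $\R^d$.

We first reduce to densely defined forms. Let $z_\beta(\psi)\in\cN_\psi$ be the projection onto the closure of the domain of $q^\eps_{\psi,m}$. It does not depend on $\eps$ or $m$, and it is central by Proposition 3.2 ii).

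By Proposition 3.2 iv), the projections $z_\beta(\chi\circ T^{-1})$, with $T$ affine, all have the same value under $\omega$. By Proposition 3.2 iii), each of them dominates $z_\beta(\chi(\cdot/R))$ for large $R$. Since $\omega$ is faithful, they all equal one projection $z_\beta$. Choosing $T$ which moves $\supp\chi$ off $\supp\varphi$ shows that $\alpha_\varphi(z_\beta)=z_\beta$. By Proposition 3.3, $z_\beta\uparrow1$ as $\beta\to\infty$.

It therefore suffices to study $\pi$ on each nonzero $z_\beta\cH$. We assume $z_\beta=1$, so that the forms with cutoffs $\chi\circ T^{-1}$ are densely defined. We also extend $\omega$ to a vector state of $\cN$.

For strongly commuting self-adjoint operators $A\ge0$ and $B\ge L>0$, put $F(A,B)=A/(A+B)$. The following rules hold for $c\ge1$, with inequalities understood as inequalities of forms.
\begin{itemize}
\item[(a)] If $A,A'$ commute with $B$ and $A\le cA'$, then $F(A,B)\le cF(A',B)$.
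\item[(b)] If $B,B'$ commute with $A$ and $B\le cB'$, then $F(A,B')\le cF(A,B)$.
\item[(c)] In Proposition 3.5, $b$ may be replaced by an operator $B\ge L$ commuting with $\cN_\psi$.
\end{itemize}
When the common commuting operator is a scalar, (a) and (b) are the monotonicity of the resolvent, and (c) is Proposition 3.5. In general, replace that operator by a step function of it which agrees with it up to a factor $1+\delta$. Apply the scalar case on each eigenspace and let $\delta\to0$.

\head{Proposition 4.1.} {\it Let $\chi_0,\dots,\chi_n$ be affine images of $\chi$ with disjoint supports. Let $X_j$ be the regularized squares with these cutoffs and with any admissible weights. For $L>0$ put
$$F_\eps=\frac{X_0}{X_0+X_1+\dots+X_n+L}.$$
Then every weak cluster point of $F_\eps$ as $\eps\to0$ lies in $\cZ$. Moreover, $\omega(\alpha_\varphi(F_\eps))-\omega(F_\eps)\to0$ for each $\varphi\in\cD$.}

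\head{Proof.} For $h\in\cG$ put $X_j'=\pi(h)X_j\pi(h)^{-1}$. This operator is still affiliated with $\cN_{\chi_j}$. By Proposition 3.2 ii), $c^{-1}X_j\le X_j'\le cX_j$ with $c=1+O(\eps)$. Rules (a) and (b) give
$$c^{-2}F_\eps\le\pi(h)F_\eps\pi(h)^{-1}\le c^2F_\eps .$$
Thus $\|[F_\eps,\pi(h)]\|=O(\eps)$, and the cluster points are central. The last claim follows because $\alpha_\varphi$ is normal and $\omega\circ\alpha_\varphi=\omega$ on $\cZ$. \done

\head{Proposition 4.2.} {\it Suppose moreover that the pairs defining $X_0,\dots,X_n$ are $T_j(\chi,m)$ for a single $m$, and that the images of the closed unit ball under the $T_j$ are disjoint. Then $\limsup_{\eps\to0}\omega(F_\eps)\le1/(n+1)$.}

\head{Proof.} By the disc theorem and Proposition 3.2 iv), for each $j$ some $\alpha_\varphi$ exchanges $X_0$ and $X_j$ and fixes the other $X_l$. By Proposition 4.1, the expectations of the $n+1$ operators $X_j/(X_0+\dots+X_n+L)$ differ by $o(1)$. Their sum is at most $1$. \done

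\head{4.2. Vanishing of the regularized square.}
Let $\chi'$ be the translate of $\chi$ by a vector of length $3$. Put $X^\eps=X^\eps_{\chi,m_0}$ and $Y^\eps=X^\eps_{\chi',m_0}$.

We shall cut the momentum space of $X^\eps$ into narrow cones. Compressing space transversally to the axis of a cone opens the cone up. It also turns the ball into a thin ellipsoid and multiplies the weight by a small Jacobian. Many more ellipsoids than there are cones then fit under $Y^\eps$.

\head{Proposition 4.3.} {\it For every $\eta>0$ there is $L$ such that}
$$\limsup_{\eps\to0}\ \omega\big(F(X^\eps,Y^\eps+L)\big)\le\eta .$$

\head{Proof.} Let $\lambda,\delta\in(0,1)$ be small numbers, to be chosen below. Take unit vectors $\nu_1,\dots,\nu_N$, with $N\le C_d\,\delta^{1-d}$, such that every unit vector is within $\delta$ of one of them. Let $A_i$ be the matrix equal to $1$ on $\nu_i$ and to $\delta$ on $\nu_i^\perp$. Put
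$$m_i(k)=2^\beta m_0(A_i^{-1}k).$$
For each $k$ there is an $i$ with $|k|\le|A_i^{-1}k|\le\sqrt2|k|$. Hence $m_0\le m_1+\dots+m_N$. Put $X_i=X^\eps_{\chi,m_i}$.

The image of the closed unit ball under $\lambda A_1$ lies in a box with sides $2\lambda,2\lambda\delta,\dots,2\lambda\delta$. For $\lambda$ below a dimensional constant, the set $\{\chi'=1\}$ therefore contains $n\ge c_d\,\lambda^{-d}\delta^{1-d}$ disjoint translates of this ellipsoid. Denote their centers by $b_j$, and put
$$\chi_j(x)=\chi\big(\lambda^{-1}A_1^{-1}(x-b_j)\big),\qquad m_*(k)=2^\beta\lambda^d\delta^{d-1}m_0(\lambda k),\qquad S=\sum_{j=1}^nX^\eps_{\chi_j,m_*}.$$

Let $R_i$ be a rotation taking $\nu_i$ to $\nu_1$, so that $R_iA_i=A_1R_i$. Since $\chi$ and $m_0$ are radial, \eqref{aff} shows that $x\mapsto\lambda R_iA_ix+b_j$ carries $(\chi,m_i)$ to $(\chi_j,m_*)$. By Proposition 4.2, for each $i$ and each $L>0$,
\begin{equation}\label{one}
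\limsup_{\eps\to0}\ \omega\big(F(X_i,S+L)\big)\le\frac1{n+1}.
\end{equation}

Now choose $\lambda$ so that $8C_d\lambda^d/c_d\le\eta$. Then $8N/(n+1)\le\eta$ for every $\delta$. Next choose $\delta$ so that
$$2^\beta\lambda^{d-2\beta}\delta^{d-1}\le1/2 ,$$
which is possible because $d\ge2$. Since $m_0(\lambda k)\le\lambda^{-2\beta}m_0(k)$, we get $m_*\le m_0/2$. By Proposition 3.2 iii), $S\le Y^\eps$ for small $\eps$. Finally take $L$ from Proposition 3.5. Rules (b) and (c) give
$$F(X^\eps,Y^\eps+L)\le F(X^\eps,S+L)\le8\sum_{i=1}^NF(X_i,S+L),$$
and \eqref{one} completes the proof. \done

\head{Proposition 4.4.} {\it As $\eps\to0$, the operators $X^\eps/(1+X^\eps)$ converge strongly to $0$.}

\head{Proof.} We write $\Pr$ for joint spectral probabilities of commuting operators in the state $\omega$. Fix $\eta>0$. Proposition 4.3 also holds with $X^\eps$ and $Y^\eps$ exchanged. Adding the two inequalities, with the larger of the two values of $L$, gives
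$$\limsup_{\eps\to0}\ \omega\Big(\frac{X^\eps+Y^\eps}{X^\eps+Y^\eps+L}\Big)\le2\eta .$$
Hence $\limsup_{\eps\to0}\Pr(Y^\eps>L)\le4\eta$.

Given $n$, choose $\lambda$ so that $\{\chi'=1\}$ contains $n$ disjoint closed balls of radius $\lambda$. Map $(\chi,m_0)$ into them by $x\mapsto\lambda x+b_j$. By \eqref{aff} this replaces $m_0^\eps$ by $m_0^{\lambda\eps}$. By Proposition 3.2 iii), the sum of the $n$ resulting squares is at most $2Y^{\lambda\eps}$ for small $\eps$. Proposition 4.2 and rule (b) give
$$\limsup_{\eps\to0}\ \omega\big(F(X^\eps,2Y^{\lambda\eps}+L)\big)\le\frac1{n+1}.$$
Let $t>0$. Where $X^\eps>t$ and $Y^{\lambda\eps}\le L$, this ratio is at least $t/(t+3L)$. Therefore
$$\limsup_{\eps\to0}\ \Pr(X^\eps>t)\le4\eta+\frac{1+3L/t}{n+1}.$$
Let $n\to\infty$ and then $\eta\to0$. It follows that $\omega(X^\eps/(1+X^\eps))\to0$.

By Proposition 4.1 with $n=0$, the weak cluster points of $X^\eps/(1+X^\eps)$ are positive elements of $\cZ$. They vanish, since $\omega$ is faithful on $\cZ$. Positive contractions which converge weakly to $0$ converge strongly to $0$. \done

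\head{4.3. The main theorem.}
It remains to deduce from Proposition 4.4 that the currents vanish. This step uses the nonabelian commutation relations.

\head{Theorem 4.1.} {\it Let $d\ge2$, and let $\pi$ be covariant over $O$. Let $\omega$ be a normal state of $\cZ$ invariant under all $\alpha_\varphi$, with support $z$. Then $U(\xi)z=z$ for all $\xi\in C_c^\infty(O,\fk)$.}

\head{Proof.} We make the reductions of Section 4.1 and write $q^\eps=q^\eps_{\chi,m_0}$. By Proposition 4.4, for every $v\in\cH$ the vectors $v_\eps=(1+X^\eps)^{-1}v$ satisfy
\begin{equation}\label{approx}
v_\eps\to v,\qquad q^\eps(v_\eps)\to0 .
\end{equation}

Take $a,b,b'\in\fk$ with $[a,b]=b'$ and $[a,b']=-b$. The elements $b$ which occur in such triples span an ideal containing all root planes, so they span $\fk$. Let $\xi=fb$, where $f$ is supported in $\{|x|<1/2\}$.

Let $\theta$ be the Gaussian field with $c(x)=e^{-|x|^2}$. Put $\theta_\eps(x)=\theta(x/\eps)$ and $V_\eps=U(\chi\theta_\eps a)$. By \eqref{cov}, $V_\eps J(\xi)V_\eps^{-1}=J(e^{-1/2}\xi+\zeta_\eps)$, where
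$$\zeta_\eps=f\big((\cos\theta_\eps-e^{-1/2})\,b+\sin\theta_\eps\,b'\big).$$
By \eqref{wick}, the fields $\cos\theta-e^{-1/2}$ and $\sin\theta$ are centered, with covariances $e^{-1}(\cosh c-1)$ and $e^{-1}\sinh c$. These covariances, like $c$ itself, are Schwartz functions. So all three spectral densities are at most $Cm_0$. By \eqref{var} and Proposition 3.1, whenever $q^\eps(u)<\infty$,
\begin{equation}\label{small}
\E\|J(\zeta_\eps)u\|^2\le Cq^\eps(u),\qquad \E\|V_\eps u-u\|^2\le\E\|J(\chi\theta_\eps a)u\|^2\le Cq^\eps(u).
\end{equation}
Together with \eqref{approx}, this gives $\E\|V_\eps v-v\|^2\to0$ for every $v\in\cH$.

For $\rho\in C_c^\infty(\R)$ put
$$u=\int\rho(t)U(t\xi)v\,dt,\qquad u_\eps=\int\rho(t)U(t\xi)v_\eps\,dt .$$
Then $u_\eps\to u$ and $J(\xi)u_\eps\to J(\xi)u$. The constant in Proposition 3.2 ii) is uniform for $h=\exp t\xi$ with $t$ bounded, so $q^\eps(u_\eps)\to0$. For $v'$ in the domain of $J(\xi)$, Proposition 2.2 gives
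$$\langle u_\eps,V_\eps J(\xi)v'\rangle=-\big\langle e^{-1/2}J(\xi)u_\eps+J(\zeta_\eps)u_\eps,\ V_\eps v'\big\rangle .$$
Take expectations, let $\eps\to0$ and use \eqref{small}. The result is
$$\langle u,J(\xi)v'\rangle=e^{-1/2}\langle u,J(\xi)v'\rangle .$$
The vectors $u$ are dense, so $J(\xi)=0$. By Proposition 2.2, all currents supported in $\{|x|<1/2\}$ vanish. Any compact subset of $\R^d$ can be moved into this ball by an element of $\cD$, so \eqref{cov} finishes the proof. \done

\head{Corollary 4.1.} {\it Let $d\ge2$.

i) Every covariant factor representation of $\cG$ is trivial. In particular, every covariant irreducible representation is one-dimensional.

ii) If the diffeomorphisms are implemented by unitary operators belonging to $\cN$, then $\pi$ is trivial.

iii) A continuous positive definite function on $\cG$ which is invariant under the groups $\cD$ of all charts is constant.}

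\head{Proof.} A partition of unity shows that $\cG$ is generated by exponentials of sections supported in charts. In cases i) and ii) the automorphisms $\alpha_\varphi$ fix $\cZ$ pointwise, so Theorem 4.1 applies to every normal state of $\cZ$. In case iii) the GNS representation is covariant, and its cyclic vector defines an invariant state. This vector lies in $z\cH$, so it is fixed by $\cG$. \done

The loop groups show that $d\ge2$ is necessary. The condition on the center is necessary as well. The representation on square integrable half-densities with values in the adjoint bundle is covariant and nontrivial. For simple $\fk$ its center is $L^\infty(M)$, which has no invariant normal state.

\head{4.4. Canonical commutation relations.}
Consider the Weyl relations on $\R^d$ for one of two systems. The first is a scalar field and its momentum, smeared with compactly supported smooth densities and functions respectively. The second is a gauge potential and its electric field $E$, smeared with compactly supported smooth $(d-1)$-forms and $1$-forms. These forms take values in any nonzero finite-dimensional Euclidean space.

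A representation is {\it continuous} if the Weyl operators are strongly continuous in the test function topology. It is {\it covariant} if the action of each $\varphi\in\cD$ on test fields extends to an automorphism $\alpha_\varphi$ of the von Neumann algebra.

\head{Theorem 4.2.} {\it For $d\ge2$, neither system has a continuous covariant factor representation.}

\head{Proof.} Suppose one exists. Let $\Phi(f)$ be the momentum in the first case, and one component of $E(df)$ in the second. By the Minlos theorem $\Phi$ is a random distribution, and $\alpha_\varphi$ sends $\Phi(f)$ to $\Phi(f\circ\varphi^{-1})$. Conjugation by a Weyl operator adds a smooth function to $\Phi$, and every function $\partial_1\rho$ with $\rho\in C_c^\infty$ occurs. Hence the spectral projection of each event $\{\psi\Phi\in H^s\}$ is central, and so equals $0$ or $1$. In particular there is $s_0\ge0$ such that $\chi\Phi$ and $\chi'\Phi$ lie in $H^{-s_0}$ almost surely.

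We claim that $\chi\Phi$ is not almost surely smooth. The argument is Sudakov's \cite{sudakov}. Otherwise there would be a compact set in the Fr\'echet space $C^\infty(\R^d)$ whose linear span $Q$ gives a nonzero projection $P=1_{\{\chi\Phi\in Q\}}$. The functions $\partial_1\rho$ with $\rho$ supported in $\{|x|\le1/2\}$ form a closed infinite-dimensional subspace. By Baire's theorem one of them lies outside the $\sigma$-compact set $Q$. Let $W_t$ be the corresponding one-parameter group of Weyl operators. Then $W_tPW_t^{-1}$ is orthogonal to $P$ for all $t\ne0$, which contradicts strong continuity. The same applies to $\chi'\Phi$. So for some $s\ge0$, almost surely neither $\chi\Phi$ nor $\chi'\Phi$ lies in $H^s$.

Put $\beta=s+s_0$. For $R\ge1$ and $\eps\le1/R$ consider the $(1/R,\,2s+2\beta)$-tempered weight
$$w(k)=(R^2+|k|^2)^s(1+\eps^2|k|^2)^{-\beta}.$$
We repeat the proof of Proposition 4.3 with $w$ in place of $m_0^\eps$, with the squares $\|\psi\Phi\|^2$ taken in the corresponding weights, with $L=1$, and with any vector state $\omega$. Its ingredients are checked as follows.

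\begin{itemize}
\item The weight $w$ is radial and satisfies $w(\lambda k)\le\lambda^{-2\beta}w(k)$ for $\lambda\le1$. Also $w(k)\le2^\beta w(p)$ when $|k|\le|p|\le\sqrt2|k|$. So $\lambda$, $\delta$ and the $\chi_j$ can be chosen as before, independently of $R$. For a large fixed $R$, Proposition 3.1 then gives $S\le Y^\eps$.
\item All the squares are finite and commute, so rule (c) holds by subadditivity of $x/(x+b)$.
\item The squares $X^\eps$, $Y^\eps$ and $X_i$ tend to infinity almost surely as $\eps\to0$. Adding a smooth function to $\Phi$ changes each norm by an amount bounded in $\eps$. It therefore changes $F(X_i,S+1)$ by $o(1)$ almost surely. The weak cluster points of this ratio are thus scalars, and the proof of Proposition 4.2 gives \eqref{one}.
\end{itemize}

Take $\eta=1/4$, and choose $R$ large enough to serve also with $\chi$ and $\chi'$ exchanged. Adding the two inequalities gives
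$$\limsup_{\eps\to0}\ \omega\Big(\frac{X^\eps+Y^\eps}{X^\eps+Y^\eps+1}\Big)\le\frac12 .$$
This contradicts $X^\eps\to\infty$. \done

\begin{thebibliography}{30}
\bibitem{aht} S. Albeverio, R. H{\o}egh-Krohn, D. Testard, {\it Irreducibility and reducibility for the energy representation of the group of mappings of a Riemannian manifold into a compact semisimple Lie group}, J. Funct. Anal. {\bf 41} (1981) 378--396.
\bibitem{ashtekar} A. Ashtekar, {\it Some surprising implications of background independence in canonical quantum gravity}, arXiv:0904.0184.
\bibitem{rm} S. Eswara Rao, R.V. Moody, {\it Vertex representations for $n$-toroidal Lie algebras and a generalization of the Virasoro algebra}, Commun. Math. Phys. {\bf 159} (1994) 239--264.
\bibitem{fl} C. Fleischhack, {\it Representations of the Weyl algebra in quantum geometry}, arXiv:math-ph/0407006.
\bibitem{fz} I.B. Frenkel, A.M. Zeitlin, {\it On the continuous series for $\widehat{sl(2,\mathbb{R})}$}, arXiv preprint, October 2012.
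\bibitem{gao} J. Gao, {\it Quantum union bounds for sequential projective measurements}, Phys. Rev. A {\bf 92} (2015) 052331.
\bibitem{ggv} I.M. Gelfand, M.I. Graev, A.M. Vershik, {\it Representations of the group of smooth mappings of a manifold $X$ into a compact Lie group}, Compositio Math. {\bf 35} (1977) 299--334.
\bibitem{gv} I.M. Gelfand, N.Ya. Vilenkin, {\it Generalized Functions}, Vol. 4, Academic Press, 1964.
\bibitem{gw} R. Goodman, N.R. Wallach, {\it Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle}, J. Reine Angew. Math. {\bf 347} (1984) 69--133.
\bibitem{haagerup} U. Haagerup, {\it The standard form of von Neumann algebras}, Math. Scand. {\bf 37} (1975) 271--283.
\bibitem{hirsch} M.W. Hirsch, {\it Differential Topology}, Springer, 1976.
\bibitem{ism} R.S. Ismagilov, {\it On unitary representations of the group $C_0^\infty(X,G)$, $G=SU_2$}, Mat. Sb. {\bf 100} (1976) 117--131.
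\bibitem{jn1} B. Janssens, K.-H. Neeb, {\it Norm continuous unitary representations of Lie algebras of smooth sections}, arXiv:1302.2535.
\bibitem{jn2} B. Janssens, K.-H. Neeb, {\it Projective unitary representations of infinite dimensional Lie groups}, arXiv:1501.00939.
\bibitem{jn3} B. Janssens, K.-H. Neeb, {\it Positive energy representations of gauge groups I: Localization}, arXiv:2108.03501.
\bibitem{jni} B. Janssens, M. Niestijl, {\it Generalized positive energy representations of the group of compactly supported diffeomorphisms}, arXiv:2404.06110.
\bibitem{jw} B. Janssens, C. Wockel, {\it Universal central extensions of gauge algebras and groups}, J. Reine Angew. Math. {\bf 682} (2013) 129--139, arXiv:1010.3569.
\bibitem{larsson} T.A. Larsson, {\it Multi-dimensional Virasoro algebra and quantum gravity}, arXiv:0709.2539.
\bibitem{lost} J. Lewandowski, A. Oko{\l}\'ow, H. Sahlmann, T. Thiemann, {\it Uniqueness of diffeomorphism invariant states on holonomy-flux algebras}, arXiv:gr-qc/0504147.
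\bibitem{neeb} K.-H. Neeb, {\it Central extensions of infinite-dimensional Lie groups}, Ann. Inst. Fourier {\bf 52} (2002) 1365--1442.
\bibitem{ps} A. Pressley, G. Segal, {\it Loop Groups}, Oxford University Press, 1986.
\bibitem{segal} G. Segal, {\it Unitary representations of some infinite dimensional groups}, Commun. Math. Phys. {\bf 80} (1981) 301--342.
\bibitem{simon} B. Simon, {\it A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. {\bf 28} (1978) 377--385.
\bibitem{sudakov} V.N. Sudakov, {\it Linear sets with quasi-invariant measure}, Dokl. Akad. Nauk SSSR {\bf 127} (1959) 524--525.
\bibitem{tv} C.G. Torre, M. Varadarajan, {\it Functional evolution of free quantum fields}, Class. Quantum Grav. {\bf 16} (1999) 2651--2668.
\bibitem{wallach} N.R. Wallach, {\it On the irreducibility and inequivalence of unitary representations of gauge groups}, Compositio Math. {\bf 64} (1987) 3--29.
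\end{thebibliography}
\end{document}
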